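# The Secure Storage Capacity of a DNA Pool Against an Adaptive Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data stored in DNA can be hidden among background molecules and retrieved with secret primers. Vippathalla and Kashyap found the secure storage capacity of such a system when the eavesdropper sequences the pool once, without selection. We determine it when she may amplify the pool in any way before each of her $T$ reads, guided by all her earlier reads. For molecules of $L$ bits, the capacity is $L-\log T$ bits per authorized read, to leading order. It is achieved with a key of logarithmic length and a background of uniformly random DNA, and the eavesdropper cannot even detect that a message is present. A strong converse follows from an attack that works against every scheme. We also determine the capacity when the authorized reads suffer substitutions, insertions and deletions.

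## I. Introduction

A DNA archive is an unordered pool of short molecules. It is read by amplifying part of it with the polymerase chain reaction (PCR) and sequencing a random sample of the product. A primer determines which molecules are amplified. Clelland, Risca and Bancroft [2] proposed using the primer as a key. Alice mixes her molecules into a large background, Bob amplifies them with the secret primer, and Eve has to sample the whole mixture.

Vippathalla and Kashyap [1] turned this proposal into a wiretap channel [3]. Alice stores $M$ molecules of $L\sim\beta\log M$ bits, and Bob and Eve miss each molecule with probabilities $p_0\le q_0$. The secure storage capacity is then $(1-1/\beta)(q_0-p_0)$.

This formula treats Eve's channel as fixed. As [1] points out, she can instead sequence in several rounds and use early reads to design primers for later ones. The effect can be severe. If the background is recognizable and the data molecules share a primer, one informative read reveals that primer, and Bob's advantage disappears. This leaves open whether a short key can protect a long message from such an eavesdropper, and at what rate.

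### A. Our proposed strategy

We use random DNA as the background and give each data molecule its own secret address. The addresses and a pad on the payloads come from a random polynomial, so every small group of data molecules is distributed exactly like background. The polynomial for the whole message is too long to serve as a key. We therefore store it in the pool, protected by a shorter polynomial, and repeat this a constant number of times.

### B. Main contribution

We limit Eve only by her number of reads, $T=M^{\theta+o(1)}$ with $\theta\ge1$, where $M$ is Bob's number of reads. Her reads are noiseless, her choice of amplification is arbitrary and adaptive, and her computation is unlimited. We prove three results.

1. The secure storage capacity is $[1-\theta/\beta]^+$. It is achieved with primers alone and a key of $O(\log M)$ bits, and the storage is covert.
2. No scheme does better, even if Bob may also amplify arbitrarily and Alice designs the entire pool, including its copy numbers.
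3. If Bob uses primers and his reads pass through a channel $V$ with substitutions, insertions and deletions, the capacity is $[1-\theta/\beta]^+C(V)$. We also find the capacity for noisy reads with arbitrary amplification.

### C. Related work

The unordered storage model without an eavesdropper is due to Shomorony and Heckel [4]. Noisy versions are studied in [5], [6]. Gehani, LaBean and Reif [7] showed that DNA steganography can be broken by separation when the message differs statistically from its background. Leier et al. [8] hid messages among dummy strands of the same form. Random DNA pools have since been used for authentication [9], [10] and key distribution [11]. We know of no earlier capacity result for an eavesdropper who amplifies adaptively.

The idea that a short key can locate a few entries of a random object too large for the adversary is Maurer's [12]; see also Vadhan [13]. In our setting the object is unordered, the message lies inside it, and Alice never reads the background. Our reads are a weighted form of conditional sampling [14], [15].

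The proofs borrow three ideas. Lemma 1 uses the inclusion–exclusion argument of Even et al. [16] for limited independence. Our attack learns what Bob is likely to examine, as do those of Impagliazzo and Rudich [17] and Barak and Mahmoody [18]. Its progress is measured by a weighted form of the halving algorithm [19].

### D. Notation

Logarithms are to base 2, $[x]^+=\max\{x,0\}$, $h$ is the binary entropy function, and $\langle\mu,a\rangle=\sum_x\mu(x)a(x)$. Distances between distributions are in total variation. We write $I(P,V)$ for the mutual information across a channel $V$ with input law $P$. As in [1], the alphabet is binary, and $\mathcal X=\{0,1\}^L$.

### E. Organization

Section II gives the model and the result for noise-free reads, and Section III treats noisy reads. Section IV contains the proofs and Section V a discussion. Auxiliary lemmas are proved in Appendices A and B.

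## II. A DNA Storage Wiretap Model with Adaptive Reads

A *pool* $F$ is a nonempty multiset over $\mathcal X$ with at most $2^{L^2}$ elements. Let $\mu(x)$ be the fraction of its molecules equal to $x$. An *amplification profile* is a function $a:\mathcal X\to(0,\infty)$. A *read* with profile $a$ draws a fresh sample $X$ with
$$\mathbb P\{X=x\}=\frac{\mu(x)a(x)}{\langle\mu,a\rangle},$$
and leaves the pool unchanged. A *primer profile* equals some gain $\gamma\ge1$ on the strings that begin with a given string $v$, and equals 1 elsewhere.

The message $W$ is uniform on a set $\mathcal W$ of size $2^{\lfloor MLR\rfloor}$. Alice and Bob share a key $K\in\mathcal K$, independent of $W$. Alice maps $(W,K)$ to a pool, possibly at random. Bob makes $M$ reads, choosing each profile from $K$ and his earlier observations, and outputs $\hat W$. Put $P_e=\mathbb P\{\hat W\ne W\}$.

Eve knows the scheme but not $K$. An *attack* is any randomized adaptive strategy that makes at most $T$ reads with arbitrary profiles. Her view $Z$ consists of her randomness and her reads. We let $M\to\infty$ with
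$$\frac{L}{\log M}\to\beta\in(0,\infty),\qquad\frac{\log T}{\log M}\to\theta\in[1,\infty),\qquad r:=\frac\theta\beta=\lim\frac{\log T}{L}.$$

A rate $R$ is *achievable* if some sequence of schemes with $\log|\mathcal K|=o(ML)$ satisfies
$$P_e\to0\qquad\text{and}\qquad\sup_{\text{attacks}}I(W;Z)\to0.$$
The supremum of achievable rates is denoted by $C_s^{\rm pr}$ when Bob must use primer profiles, and by $C_s^{\rm un}$ when his profiles are unrestricted. As in [1], background molecules do not count against the rate.

**Theorem 1.** *For noise-free reads,*
$$C_s^{\rm pr}=C_s^{\rm un}=\Big[1-\frac\theta\beta\Big]^+.$$
*Moreover, the following hold.*

*(a) Every positive rate below capacity is achieved with primer profiles, a key of $O(\log M)$ bits, and $M$ designed molecules in a background of independent uniform molecules. For every message and attack, $Z$ is within $O(M^{-3})$ of Eve's view of a pool of the same size that contains only independent uniform molecules.*

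*(b) For any sequence of schemes with $\log|\mathcal K|=O(ML)$, there is an attack that outputs a list of at most*
$$|\mathcal K|\cdot2^{M[L-\log T]^++o(ML)}$$
*messages, which contains $W$ with probability at least $1-P_e-o(1)$.*

*Proof.* See Section IV. ∎

At $\theta=1$ the capacity is $1-1/\beta$, the value found in [4] with no eavesdropper and no lost molecules. Beyond that, each doubling of Eve's budget costs one bit per read, to leading order.

**Remark 1.** For $\theta>1$, the key length in (a) has optimal order. If $|\mathcal K|\le T/M$, Eve can run Bob's procedure with every key and list the results.

## III. A DNA Storage Wiretap Model with Noisy Reads

Now let each molecule read by Bob pass through a channel $V$. The channel independently replaces each bit by a random string over a finite alphabet, whose law depends on that bit and whose mean length is finite. Bob sees the concatenation. This covers independent substitutions, insertions and deletions. Eve's reads remain noiseless.

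Let $V_n$ be the resulting channel on $n$ bits, and let $C_n=\max_PI(P,V_n)$. The sequence $C_n$ is subadditive, so
$$C(V):=\lim_n C_n/n=\inf_n C_n/n$$
exists. This is Dobrushin's expression for the capacity of $V$ [20]. With $P$ ranging over distributions on $\{0,1\}^b$, define
$$\Gamma_b=\frac1b\max_P\,\min\{I(P,V_b),\ H(P)-br\}.$$

**Theorem 2.** *With read channel $V$,*
$$C_s^{\rm pr}=\Big[1-\frac\theta\beta\Big]^+C(V),\qquad C_s^{\rm un}=\lim_{b\to\infty}[\Gamma_b]^+.$$
*If $V$ is a discrete memoryless channel (DMC), then $C_s^{\rm un}=[\Gamma_1]^+$. All positive rates below these capacities are achieved with a key of $O(\log M)$ bits and $M$ designed molecules, in an i.i.d. background independent of $W$ and $K$.*

*Proof.* See Section IV. ∎

Noise separates the two kinds of access. For a binary symmetric channel with crossover probability $p$, and $r<1$,
$$C_s^{\rm pr}=(1-r)(1-h(p)),\qquad C_s^{\rm un}=\min\{1-h(p),\,1-r\}.$$
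With primers, the address occupies a fraction $r$ of each molecule. With unrestricted selection, the redundancy needed for error correction can also serve as the address. Secrecy is then free whenever $r\le h(p)$.

## IV. Proofs of Theorem 1 and Theorem 2

### A. Achievability part

Let $\Omega$ be a finite set of *labels*, and let $\chi:\Omega\to\mathcal X$ assign a molecule to each label. The following lemma is proved in Appendix A.

**Lemma 1.** *Let a pool consist of a fixed multiset, $N\ge2T$ molecules with independent uniform labels, and $m$ further molecules. Suppose that the labels of these $m$ molecules are uniform, $2t$-wise independent, and independent of the other labels. For any attack, making these $m$ labels fully independent changes the law of $Z$ by at most*
$$(2/e)^T+2\Big(\frac{30\,mT}{tN}\Big)^t.$$

Fix an integer $d\ge1$, and set
$$\epsilon=1/d,\qquad N=\lceil TM^{2\epsilon}\rceil,\qquad\ell=\lceil\log(NM^\epsilon)\rceil.$$
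Then $\ell/L\to r+3\epsilon/\beta$, and $N\ge\max\{2T,M\}$ for large $M$. A label will be a pair $(\alpha,s)$ in $\Omega=\{0,1\}^\ell\times\{0,1\}^k$, where $k=\Theta(L)$. We call $\alpha$ its *address*. For a uniform label $(\alpha,S)$, let $Y$ be Bob's observation of $\chi(\alpha,S)$, and put $I_L=I(S;Y\mid\alpha)$.

**Proposition 1.** *Suppose that labels with different addresses give different molecules. Then every $0<R<\liminf I_L/L$ is achievable with a key of $O(\log M)$ bits. For every message and attack, $Z$ is within $O(M^{-3})$ of Eve's view of $N+M$ molecules with independent uniform labels. If $\chi(\alpha,s)$ always begins with $\alpha$, primer profiles suffice.*

*Proof.* Fix $R'$ with $R<R'<\liminf I_L/L$. Identify $\Omega$ with the field of order $2^{\ell+k}$, and identify $1,\dots,M$ with distinct field elements.

*Encoding.* For $j=1,\dots,d$, let $t_j=3d\lceil M^{(j-1)\epsilon}\rceil$, and let $K_j$ be an independent uniform polynomial of degree less than $2t_j$. The shared key is $K_1$, which has $6d(\ell+k)=O(\log M)$ bits. Alice draws the other polynomials privately.

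The designed molecules form $d$ levels. Level $j$ stores $W_j$, where $W_j=K_{j+1}$ for $j<d$ and $W_d=W$. For $j<d$ it has $m_j=\lceil cM^{j\epsilon}\rceil$ molecules, and level $d$ has the remaining $m_d=M-o(M)$. For a large enough constant $c$, each $W_j$ has at most $m_jLR'$ bits.

For each level, draw a codebook $c_j(\cdot)$ whose words consist of $m_j$ independent uniform symbols in $\{0,1\}^k$. The $i$th label of level $j$ is
$$K_j(i)+(0,\,c_j(W_j)_i).$$
Alice adds $N$ background molecules with independent uniform labels.

*Secrecy.* Fix the codebooks and the message. Replace the levels by independent uniform labels one at a time, starting with level 1. Once levels $1,\dots,j-1$ have been replaced, $K_j$ appears only in level $j$. Conditionally on all other levels and on $W_j$, the labels of level $j$ are therefore uniform and $2t_j$-wise independent. Since
$$\frac{m_jT}{t_jN}=O(M^{-\epsilon})\qquad\text{and}\qquad t_j\ge3/\epsilon,$$
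Lemma 1 shows that each replacement changes the law of $Z$ by $O(M^{-3})$. After $d$ replacements all labels are independent and uniform.

Thus $(W,Z)$ is within $O(M^{-3})$ of an independent pair. Continuity of conditional entropy gives $I(W;Z)=O(M^{-3}\cdot ML)\to0$, uniformly over attacks.

*Decoding.* Bob decodes the levels in order. Consider level $j$, assume that he knows $K_j$, and write $m=m_j$ and $K_j(i)=(\alpha_i,p_i)$. For each $i$ he makes one read, with gain $M(N+M)$ on the molecules of address $\alpha_i$, and observes $Y_i$.

Call the read a *miss* if it draws anything other than the intended molecule. Addresses in the pool are pairwise independent and uniform, so a miss has probability at most $(N+M)2^{-\ell}+1/M=o(1)$.

Define $\iota(\alpha,s,y)=k+\log P_{S|\alpha,Y}(s|\alpha,y)$, with value $-\infty$ if $y$ is impossible given $\alpha$. Then $\iota\le k$. For a uniform label and its observation, $\iota$ has mean $I_L$ and variance $O(k^2)$. Fix $\eta>0$ such that $LR'\le I_L-3\eta k$ for large $L$. Bob accepts a candidate $w$ if some set $\mathcal I$, omitting at most $\eta m$ indices, satisfies
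$$\sum_{i\in\mathcal I}\iota(\alpha_i,\ p_i+c_j(w)_i,\ Y_i)\ge m(I_L-2\eta k).$$

Average over the codebooks. If no read missed, the $m$ terms for the true candidate would be pairwise independent. By Chebyshev's inequality, their sum would exceed $m(I_L-\eta k)$ with probability $1-o(1)$. By Markov's inequality there are at most $\eta m$ misses with probability $1-o(1)$, and deleting their terms lowers the sum by at most $\eta mk$. So the true candidate is accepted with probability $1-o(1)$.

A false candidate has a uniform codeword independent of the observations, so $\mathbb E\,2^{\sum_{\mathcal I}\iota}\le1$ for each fixed $\mathcal I$. A union bound over candidates and sets bounds the probability of a false acceptance by
$$2^{m(I_L-3\eta k)}\,2^m\,2^{-m(I_L-2\eta k)}\to0.$$
There are only $d$ levels, so some choice of codebooks has $P_e\to0$. Secrecy holds for every choice. ∎

It remains to choose $\chi$. We may assume $r<1$, and we take $\epsilon$ arbitrarily small. Let $\kappa_n$ be the largest entropy of the output length of $V_n$, over all input laws. That length has mean $O(n)$, so $\kappa_n=O(\log(n+1))$. For a DMC, $\kappa_n=0$.

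*Noise-free reads.* Take $k=L-\ell$ and let $\chi$ be concatenation. Then $I_L=L-\ell$ and the background is uniform. This proves Theorem 1(a).

*Noisy reads with primers.* Take $k=2L$. By rounding probabilities, choose $q:\{0,1\}^k\to\{0,1\}^{L-\ell}$ so that $q(S)$ is within $2^{-L}$ of a law attaining $C_{L-\ell}$. Let $\chi(\alpha,s)$ be $\alpha$ followed by $q(s)$. The output of $q(S)$ is determined by $Y$ and the length of the output of $\alpha$. Hence
$$I_L\ge C_{L-\ell}-\kappa_\ell-o(1)\ge(L-\ell)C(V)-o(L),$$
and $C_s^{\rm pr}\ge(1-r)C(V)$.

*Noisy reads with unrestricted profiles.* We use the maximal code lemma [21, Lemma 6.3]: for a DMC, an input law $P$ and large $n$, every set of $P^n$-probability at least $1/2$ contains a code of any fixed rate below the mutual information, with arbitrarily small error probability. It applies to $V_b$ after a sufficiently fine finite quantization of the output.

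Let $P$ attain $\Gamma_b$, and fix $0<\rho<\Gamma_b-3\epsilon/\beta$. Put $n=\lfloor L/b\rfloor$ and $k=\lfloor\rho L\rfloor$. Then $k/n$ stays a fixed amount below $I(P,V_b)$, and $(\ell+k)/n$ stays a fixed amount below $H(P)$. Removing up to $2^{\ell+k}$ sequences from the $P$-typical set therefore leaves probability at least $1/2$. So we can extract from it, one after another, $2^\ell$ disjoint codes with $2^k$ words each.

Let $\chi(\alpha,s)$ be word $s$ of code $\alpha$, padded with zeros. Given $\alpha$, $Y$ and the output lengths of the $n$ blocks, $S$ can be decoded. Fano's inequality gives $I_L\ge k-n\kappa_b-o(L)$, and so
$$C_s^{\rm un}\ge\Gamma_b-\kappa_b/b.\tag{1}$$

### B. Converse part

We show that Bob can be viewed as probing a large array in which he finds about $M$ points. Eve learns the contents of all but about $M2^L/T$ of the cells that he probes. What remains hidden is the position of $M$ points among those cells, which takes about $M(L-\log T)$ bits to describe.

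For use with noisy reads, we prove a version that distinguishes classes of molecules. Partition $\mathcal X$ into $G=L^{O(1)}$ nonempty parts $\mathcal X_g$, and let $M_g$ be the number of Bob's reads drawn from $\mathcal X_g$.

**Proposition 2.** *Consider any sequence of schemes with $\log|\mathcal K|=O(ML)$ and any read channel. There is an attack that computes a list $\mathcal L(\mathbf m)$ for each nonnegative integer vector $\mathbf m$ with $\sum_gm_g=M$, such that*
$$\log|\mathcal L(\mathbf m)|\le\log|\mathcal K|+\sum_gm_g\big[\log|\mathcal X_g|-\log T\big]^++o(ML).\tag{2}$$
*Bob's and Eve's experiments can be coupled, given $(W,K,F)$, so that $\hat W\in\mathcal L(M_1,\dots,M_G)$ with probability $1-o(1)$.*

The coupling affects neither $P_e$ nor the law of $(W,Z)$. Taking $G=1$ therefore gives Theorem 1(b). If $R>[1-r]^+$ and $\log|\mathcal K|=o(ML)$, the list holds a fraction $2^{-\Omega(ML)}$ of the messages. Then $I(W;Z)=\Omega(ML)$ unless $P_e$ approaches 1. This completes Theorem 1.

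We need two measurements that Eve can make. Both are constructed in Appendix B. In each, $\varphi:\mathcal X\to[0,2^{2L^2}]$ is a function of her choice, and $w=\langle\mu,\varphi\rangle$.

**Lemma 2 (weighing).** *With $O(L^5)$ reads, Eve can compute $\hat w$ such that, with probability $1-e^{-\Omega(L^3)}$,*
$$w/2<\hat w\le\max\{4w,\,2^{-3L^2}\}.$$

When $\varphi$ is an indicator, $w$ is either 0 or at least $2^{-L^2}$. Replacing the estimate $2^{-3L^2}$ by 0 then gives $w/2\le\hat w\le4w$. We call this *weighing* the set.

**Lemma 3 (timed reads).** *With $O(L^6)$ reads, Eve can simulate the following experiment to within $e^{-\Omega(L^3)}$. Draw an exponential time $\Delta$ of rate $w$. If $\Delta\ge1$, output "none". Otherwise output $\Delta$ and an independent molecule with law $\mu\varphi/w$.*

We prove Proposition 2 in the next four steps.

#### 1) Bob as a decision tree

Given the pool, attach to each $x\in\mathcal X$ an independent Poisson process of rate $\mu(x)$ on $[0,\infty)$. Give it a pointer $\tau(x)$, initially 0. To make a read with profile $a$, advance every pointer at speed $a(x)$ until one reaches a new point, and return the corresponding $x$. By memorylessness, this reproduces the law of Bob's reads.

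The duration of a read is exponential with rate $\langle\mu,a\rangle$, and $\langle\mu,\tau\rangle$ grows at that same rate. Hence, after $M$ reads,
$$\mathbb E\langle\mu,\tau\rangle=M.\tag{3}$$

Put $\tau_0=0$ and $\tau_j=(1+1/L)^{j-1}$ for $j\ge1$. Let $J=O(L^3)$ be the first index with $\tau_J>M^22^{L^2}$. A *cell* is a pair $c=(x,j)$ with $1\le j\le J$, and $\mathcal C$ is the set of cells. Let $n(c)$ be the number of points of process $x$ in $[\tau_{j-1},\tau_j)$.

Every molecule in the pool has $\mu(x)\ge2^{-L^2}$. By (3) and Markov's inequality, with probability at least $1-1/M$ no such molecule's pointer reaches $\tau_J$. We may therefore treat the processes as empty beyond $\tau_J$.

Bob can now be simulated from the array $n$. Whenever a pointer enters a cell $c$, including at time zero, the simulation *probes* $n(c)$ and places that many independent uniform points in the interval. Let $\omega$ collect the randomness for these placements, for the read noise, and for Bob's own choices. It is independent of $(W,K,F,n)$, and Eve draws it herself.

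The probed cells contain the $M$ points that were read, together with any points lying beyond the final pointers. The unused part of the last cell of $x$ has length at most $1+\tau(x)/L$. By memorylessness and (3), the expected number of extra points is at most $1+M/L$. So, with probability $1-o(1)$, the probed cells contain at most
$$M'=\lfloor(1+L^{-1/2})M\rfloor$$
points. We abort the simulation if it finds more, or if it cannot complete a read.

For fixed $\omega$ and each key, the simulation is a deterministic decision tree on $n$. Each non-aborting leaf has an output and a *pattern* $(\mathcal U,\tilde n)$. Here $\mathcal U$ is the set of probed cells, and $\tilde n$ records their counts, which sum to at most $M'$. A leaf is determined by the key and the multiset of points found. The set $\mathcal P$ of all patterns thus satisfies
$$|\mathcal P|\le|\mathcal K|(|\mathcal C|+1)^{M'}=2^{O(ML)}.\tag{4}$$

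#### 2) Searching the array

A *search* of a set $\mathcal S\subseteq\mathcal C$ either shows Eve a new point in $\mathcal S$ and names its cell, or reports "none" because all points in $\mathcal S$ have been shown.

To realize searches, place the $n(c)$ points of each cell uniformly, independently of $\omega$. Let $u(c)$ be the length of the part of $c$ that Eve has not yet scanned. A search scans each $c\in\mathcal S$ at speed $u(c)$, stopping at the first new point or at time 1.

Given the pool, $\omega$ and Eve's past, the unscanned parts still carry independent Poisson processes. The search is therefore the experiment of Lemma 3 with
$$\varphi(x)=\sum_{j:(x,j)\in\mathcal S}u(x,j)\le\tau_J\le2^{2L^2}.$$
If it returns $(\Delta,x)$, the cell is chosen among the $(x,j)\in\mathcal S$ with probability proportional to $u(x,j)$. All lengths in $\mathcal S$ are then multiplied by $1-\Delta$. After "none", they are set to zero.

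Each search thus costs $O(L^6)$ real reads. The total simulation error is at most $Te^{-\Omega(L^3)}=o(1)$. So we may analyze an Eve who searches the same array $n$ that Bob probes.

#### 3) Learning the cells that Bob probes

Call a pattern *true* if $\tilde n=n$ on $\mathcal U$.

**Lemma 4.** *Let $\nu$ be a probability measure on $\mathcal C$, and let $\delta>0$. With at most $1+\frac2\delta\ln(|\mathcal P|2^{M'})$ searches, Eve can learn $n$ on a set $\mathcal D$ such that $\nu(\mathcal U\setminus\mathcal D)\le2\delta$ for every true pattern.*

*Proof.* We may assume $\delta<1/2$. Let $\hat n(c)$ be the number of points shown so far in $c$. Let $\mathcal D$ be the union of the sets whose search returned "none", so that $\hat n=n$ on $\mathcal D$.

Call a pattern *active* if $\hat n\le\tilde n$ on $\mathcal U$ and $\nu(\mathcal U\setminus\mathcal D)>2\delta$. An inactive pattern never becomes active again. Give each active pattern the weight
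$$2^{\sum_{c\in\mathcal U}(\tilde n(c)-\hat n(c))}\in[1,2^{M'}],$$
and let $\Phi$ be the total weight.

While $\Phi>0$, let $\pi(c)$ be the fraction of this weight on patterns with $c\in\mathcal U$. Eve searches
$$\mathcal S=\{c\notin\mathcal D:\pi(c)\ge\delta\}.$$

Suppose she is shown a point in $c$. Each active pattern with $c\in\mathcal U$ loses half its weight or becomes inactive. So $\Phi$ is multiplied by at most $1-\delta/2$.

Suppose the answer is "none". For the enlarged set $\mathcal D$, the weighted average of $\nu(\mathcal U\setminus\mathcal D)$ is $\sum_{c\notin\mathcal D}\nu(c)\pi(c)\le\delta$. By Markov's inequality, at least half the weight becomes inactive.

Initially $\Phi\le|\mathcal P|2^{M'}$, and $\Phi\ge1$ whenever it is positive. This gives the bound on the number of searches. A true pattern always satisfies $\hat n\le\tilde n$ on $\mathcal U$, so it can be inactive at the end only if $\nu(\mathcal U\setminus\mathcal D)\le2\delta$. ∎

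#### 4) Counting the remaining leaves

Apply Lemma 4 with $\delta=ML^8/T$ and with $\nu(x,j)=1/(GJ|\mathcal X_g|)$ for $x\in\mathcal X_g$. By (4), the attack uses $O(L^6+T/L)\le T$ reads. Outside $\mathcal D$, the leaf that Bob reaches probes at most
$$B_g=\lfloor2\delta GJ|\mathcal X_g|\rfloor\le ML^{O(1)}|\mathcal X_g|/T$$
cells of part $g$.

Let $\mathcal L(\mathbf m)$ consist of the outputs of the leaves, for all keys, that

- agree with Eve's counts on $\mathcal D$;
- probe at most $B_g$ cells of part $g$ outside $\mathcal D$, for each $g$;
- find at least $m_g$ points in part $g$, for each $g$.

Then $\hat W\in\mathcal L(M_1,\dots,M_G)$ with probability $1-o(1)$.

To count these leaves, fix the key and the numbers $m'_g\ge m_g$ of points found in each part. There are at most $(M'+1)^G=2^{o(M)}$ choices of these numbers. The leaf is then determined by giving, for each $g$, the successive answers to its probes of part $g$ outside $\mathcal D$. Padded with zeros, these form $B_g$ nonnegative integers with sum at most $m'_g$. The logarithm of the number of possibilities is at most
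$$\sum_g\log\binom{B_g+m'_g}{m'_g}\le\sum_gm'_g\Big(\big[\log|\mathcal X_g|-\log T\big]^++\log\frac{M'}{m'_g}+O(\log L)\Big).$$
Here $\sum_gm'_g\log(M'/m'_g)\le M'\log(G+1)=O(M\log L)$. Replacing each $m'_g$ by $m_g$ in the first term costs at most $(M'-M)L=o(ML)$. This proves (2) and Proposition 2. ∎

#### 5) Noisy reads with primers

Here Bob's and Eve's reads are taken to be independent given the pool. Let $X_i$ be the molecule drawn by Bob's $i$th read, and let $Y_i$ be his observation. Let $\mathcal H_i$ consist of $Z$, $K$, Bob's private randomness, and $Y_1,\dots,Y_{i-1}$. For any attack, Fano's inequality and the chain rule give
$$(1-P_e)\log|\mathcal W|\le1+I(W;Z)+\log|\mathcal K|+\sum_{i=1}^MI(F;Y_i\mid\mathcal H_i).\tag{5}$$

**Lemma 5.** *Let $A_v$ be disjoint subsets of $\mathcal X$, at most $2^L$ in number. Suppose that $\mathcal H$ determines estimates which, with probability $1-o(1/L)$, all lie in $[\mu(A_v)/2,\,4\mu(A_v)]$. Suppose also that, given $F$ and $\mathcal H$, a variable $X'$ takes the value $v$ with probability proportional to $c_v\mu(A_v)$, where $\mathcal H$ determines the $c_v\ge0$. Then $I(F;X'\mid\mathcal H)\le4+o(1)$.*

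*Proof.* The information is at most the expected divergence of the law of $X'$ from any reference law determined by $\mathcal H$. Take the equal mixture of the uniform law and the law computed from the estimates. When the estimates are accurate, this is pointwise at least $1/16$ of the true law. In all cases the divergence is at most $L+1$. ∎

Let $\ell'=\min\{L,\lfloor\log T-6\log L\rfloor\}$. For each string of length $\ell'$, Eve weighs the set of molecules that begin with it. By Lemma 2 this takes at most $T$ reads.

Let $X'$ be the first $\ell'$ bits of $X_i$, and let $v$ be Bob's primer for this read. Let $E$ indicate whether $X_i$ begins with the first $\min\{|v|,\ell'\}$ bits of $v$. Given $E$, $\mathcal H_i$ and $F$, the law of $X'$ is the law of the prefix under $\mu$, conditioned on a known set of prefixes. Lemma 5 applies, and
$$I(F;Y_i\mid\mathcal H_i)\le1+I(F;X'\mid E,\mathcal H_i)+I(X_i;Y_i\mid X',\mathcal H_i)\le C_{L-\ell'}+5+o(1).$$
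Since $C_{L-\ell'}/L\to[1-r]^+C(V)$, inequality (5) gives $C_s^{\rm pr}\le[1-r]^+C(V)$.

#### 6) Noisy reads with unrestricted profiles

Fix $b$, and put $n_b=\lfloor L/b\rfloor$. Partition $\mathcal X$ by the empirical distribution $Q_g$ of the first $n_b$ blocks of $b$ bits. Then $G=L^{O(1)}$ and $\log|\mathcal X_g|\le n_bH(Q_g)+b$. Call a part *large* if $|\mathcal X_g|>T/(GL^6)$. Take schemes that achieve a rate $R$, and put $w_g=\mathbb EM_g/M$. We apply two attacks.

The first is that of Proposition 2. The vector $(M_g)$ has entropy $o(M)$, so Fano's inequality for lists and (2) give
$$R\le\sum_{g\text{ large}}w_g\Big(\frac{H(Q_g)}b-r\Big)+o(1).\tag{6}$$
We have used that parts which are not large contribute zero to (2), while large parts have $H(Q_g)/b\ge r-o(1)$.

In the second attack, Eve weighs every individual string in the parts that are not large. In each term of (5), reveal the part containing $X_i$, at a cost of $\log G$ bits. By Lemma 5, with $c_x$ given by Bob's profile on that part, the parts that are not large contribute $O(1)$.

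On a large part, reveal the outputs of the blocks separately. Memorylessness across blocks and concavity in the input law give $I(X_i;Y_i\mid\mathcal H_i,X_i\in\mathcal X_g)\le n_bI(Q_g,V_b)+b$. Hence
$$R\le\sum_{g\text{ large}}w_g\frac{I(Q_g,V_b)}b+o(1).\tag{7}$$

Let $\bar w\le1$ be the total weight of the large parts. If $\bar w>0$, let $P$ be the normalized weighted average of their distributions $Q_g$. By concavity, (6) and (7) imply
$$R\le\frac{\bar w}b\min\{I(P,V_b),\,H(P)-br\}+o(1)\le[\Gamma_b]^++o(1).$$
The final bound also holds if $\bar w=0$. Together with (1), this gives
$$[\Gamma_b]^+-\kappa_b/b\le C_s^{\rm un}\le[\Gamma_b]^+.$$
Letting $b\to\infty$, or taking $b=1$ for a DMC, completes the proof of Theorem 2. ∎

**Remark 2.** The pool cannot be much smaller than Eve's budget. Suppose it has at most $T/L^6$ distinct molecules. Eve finds them all by repeatedly giving gain $2^{2L^2}$ to the strings she has not seen, and then weighs each one. Lemma 5 bounds every term of the sum in (5) by a constant, so the secure rate is zero.

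## V. Discussion

A short key can protect DNA storage against any number of rounds of selective amplification, provided that the total number of reads is bounded. Each molecule must spend about $\log T$ bits on an address, and no choice of decoys, copy numbers or selection method avoids this cost. For noise-free reads, uniformly random DNA is an optimal background. For noisy reads, our background is drawn from a distribution matched to the read channel.

The model idealizes the chemistry. Primers are perfectly specific, single molecules can be amplified, and our Bob uses a separate primer for each read. It would be useful to know the capacity with a bounded number of primers and a background independent of the key, and to include mispriming. Theorem 2 concerns selective reads, and does not give the capacity of the noisy version of the non-adaptive channel in [1]. Finally, Theorem 1(b) shows that a key of positive rate adds at most its own rate to the noise-free capacity. We have not determined when this bound is attained.

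## Appendix A: Proof of Lemma 1

We may fix Eve's randomness and assume that she makes exactly $T$ reads. Place the $N+m$ labelled molecules in numbered slots, with the $m$ special labels in a uniformly random tuple $\sigma$ of distinct slots. Let $\mathbb P_1$ be the original law, and let $\mathbb P_0$ be the law with all labels independent.

Realize read $i$ by giving each physical molecule $x$ a fresh exponential timer of rate $a_i(x)$ and reading the first to ring. We also tell Eve the ringing time $\Delta_i$, the identity of the molecule, and its label if it occupies a slot. Call the resulting transcript $\zeta$. It suffices to compare the two laws of $(\zeta,\sigma)$.

Let $\mathcal J$ be the set of slots that were read, so that $|\mathcal J|\le T$. Define
$$\psi(\xi)=\exp\Big(-\sum_i\Delta_ia_i(\chi(\xi))\Big),$$
and let $\bar\psi$ be its average over $\Omega$. Given the slot labels $(\xi_j)$, the density of $\zeta$ is a function of $\zeta$ alone multiplied by
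$$\prod_{j\in\mathcal J}\mathbf 1\{\xi_j\text{ is the revealed label}\}\prod_{j\notin\mathcal J}\psi(\xi_j).\tag{8}$$

*A bound on $\bar\psi$.* Let $\psi_i$ and $\bar\psi_i$ be the same quantities after $i$ reads. By (8), under $\mathbb P_0$ and given the first $i-1$ reads, the $n_i\ge N/2$ unread slots have independent labels with law proportional to $\psi_{i-1}$. Let $\Delta'$ be the first ringing time among them in read $i$. Its survival function is
$$\mathbb P_0\{\Delta'>y\mid\text{past}\}=\Big(\frac{\mathbb E_\xi[\psi_{i-1}(\xi)e^{-ya_i(\chi(\xi))}]}{\bar\psi_{i-1}}\Big)^{n_i},$$
where $\xi$ is uniform. This function is continuous and strictly decreasing, so minus its natural logarithm at $y=\Delta'$ is a unit exponential variable.

Since $\Delta_i\le\Delta'$, the quantity $\frac N2\ln(\bar\psi_{i-1}/\bar\psi_i)$ is conditionally dominated by a unit exponential. Therefore $\mathbb E_0\,\bar\psi^{-N/4}\le2^T$, and
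$$\mathbb P_0\{-\ln\bar\psi>4T/N\}\le(2/e)^T.\tag{9}$$

*Few special slots are read.* Under $\mathbb P_0$, the tuple $\sigma$ is independent of $\zeta$. The number $j_0$ of special slots in $\mathcal J$ thus satisfies
$$\mathbb P_0\{j_0\ge t\}\le\binom mt(T/N)^t\le\Big(\frac{emT}{tN}\Big)^t.\tag{10}$$

*The likelihood ratio.* Suppose that neither event in (9) and (10) occurs. The $j_0$ revealed special labels have probability $|\Omega|^{-j_0}$ under both laws. By (8), the likelihood ratio is
$$\Lambda=\bar\psi^{-(m-j_0)}\ \mathbb E\prod_{j\text{ special, unread}}\psi(\xi_j).$$
Here $\psi$ is held fixed, and the expectation is over the prior law of the special labels conditioned on those $j_0$ values. Under this conditioning, the remaining special labels are uniform and $t$-wise independent.

Write $\psi(\xi_j)=1-y_j$, with $y_j\in[0,1]$. By the Bonferroni inequalities, $\prod_j(1-y_j)$ lies between the truncations of its expansion at degrees $t-1$ and $t$. These truncations have the same expectations as under full independence, and those expectations differ by at most $\binom mt(1-\bar\psi)^t$. Consequently,
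$$\Lambda\ge1-\binom mt(1-\bar\psi)^t\,\bar\psi^{-m}.$$

We may assume $30mT\le tN$, since otherwise the lemma is trivial. Then $1-\bar\psi\le4T/N$ and $\bar\psi^{-m}\le e^t$, so
$$\Lambda\ge1-\Big(\frac{4e^2mT}{tN}\Big)^t.$$
The total variation distance is $\mathbb E_0[1-\Lambda]^+$. Adding (9) and (10), and using $4e^2<30$, proves the lemma. ∎

## Appendix B: Proofs of Lemma 2 and Lemma 3

For $\lambda>0$, a *$\lambda$-toss* is a read with profile $\varphi+\lambda$, followed by a coin flip. If the read returns $x$, the toss is a *head with value $x$* with probability $\varphi(x)/(\varphi(x)+\lambda)$, and a tail otherwise. Thus a head with value $x$ has overall probability $\mu(x)\varphi(x)/(w+\lambda)$.

*Proof of Lemma 2.* For each $\lambda=2^j$ with $|j|\le3L^2$, make $L^3$ tosses. Let $\hat w$ be the smallest $\lambda$ for which at most half are heads, or the largest $\lambda$ if there is none. The head probability is at least $2/3$ when $\lambda\le w/2$, and at most $1/3$ when $\lambda\ge2w$. Hoeffding's inequality and a union bound give the claim. ∎

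*Proof of Lemma 3.* Run Lemma 2 and put $\lambda=8\max\{\hat w,1\}$. On its success event, $w\le\lambda/4$, and either $\lambda=8$ or $\lambda\le32w$.

An ideal *trial* returns $x$ with probability $\mu(x)\varphi(x)/\lambda$, and is blank otherwise. Generate a Poisson process of rate $\lambda$ on $[0,1)$ and run a trial at each point. Output the time and value of the first nonblank trial, or "none" if all are blank. By Poisson thinning, this is the required experiment.

More than $L^3$ trials are needed only with probability $e^{-\Omega(L^3)}$, and we stop in that event. Indeed, either the number of points is Poisson with mean 8, or each trial is nonblank with probability at least $1/32$.

To simulate a trial, put $n=L^3$, and let $H$ be the number of heads before the $n$th tail in a sequence of $\lambda$-tosses. Choose $i$ uniformly from $\{1,\dots,n\}$. Return the value of the $i$th head if $i\le H$, and a blank otherwise. This needs at most $2n$ reads.

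The values of the heads have law $\mu\varphi/w$, and $\mathbb EH=nw/\lambda$. The simulation error is therefore at most $\mathbb E[H-n]^+/n$. The head probability is at most $1/5$, so $\mathbb E\,2^H\le(4/3)^n$ and
$$\mathbb E[H-n]^+\le\mathbb E\,2^{H-n}\le(2/3)^n.$$
Summing over at most $L^3$ trials proves the lemma. ∎
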